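# Constraining the neutrino millicharge by thermal solar neutrinos in xenon detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

An electric charge of the neutrino would signal physics beyond the Standard Model. Direct limits on it have so far come from neutrinos made by the weak interaction in reactors or in the Sun, and the best is $1.6\times10^{-13}\,e$. Charged neutrinos would also be made by plasmon decay in the solar core, with keV energies and in far greater numbers. In this paper, we derive closed-form lower bounds on this flux and on its cross section for exciting the $4d$ giant resonance of liquid xenon. The signal is close to a 100 eV line, for which XENONnT has published a limit. At 90% confidence level, we obtain $2.3\times10^{-14}\,e$ for a flavor-universal charge, seven times below the best previous direct limit, and $4.0\times10^{-14}\,e$ for every element of an arbitrary charge matrix. These limits assume that the neutrinos stream freely out of the Sun, and the effect of solar magnetic fields is discussed. Indirect limits remain stronger.

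## I. Introduction

The neutrality of neutrinos is tied to the unexplained quantization of electric charge, and it is tested in two ways. Throughout, the charge $q_\nu$ is given in units of $e$.

Indirect limits are inferred without detecting a neutrino. The neutrality of matter, combined with charge conservation in $\beta$ decay, gives a limit of order $10^{-21}$ [1]. For one light charged fermion, the energy loss of the Sun gives $2.2\times10^{-14}$ [2], and that of red giants about $6\times10^{-15}$ [3].

Direct limits come from searching for the electromagnetic scattering of neutrinos in a detector [4]. Chen *et al.* [5] calculated the ionization of germanium with many-body atomic theory and found $|q_\nu|<1.1\times10^{-12}$ from reactor data. They projected $6\times10^{-14}$ for a future reactor experiment. Xenon detectors exposed to solar fusion neutrinos [6,7] have since taken the lead. The best direct limit is now $1.6\times10^{-13}$, from LZ [8], and flavor-resolved fits are at the level of $10^{-13}$ to $10^{-12}$ [9]. All of these use a flux fixed by the weak interaction.

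A charged neutrino, however, brings its own source. It is produced in the Sun by plasmon decay [10] and can then ionize an atom:

$$
\gamma^{*}\to\nu+\bar\nu\,,\qquad \nu+\mathrm A\to\nu+\mathrm A^{+}+e^{-}\,.
$$

The rate of this sequence grows as $q_\nu^4$. At $q_\nu=2\times10^{-14}$ the thermal flux is several hundred times the $pp$ flux, and is comparable to the flux next to a power reactor. Its energy is about 1 keV or less. Such a neutrino can give only 4 eV to a free electron at rest, but bound electrons impose no such cutoff [5].

The closest earlier work is that of An, Pospelov, and Pradler [11], to whom the idea of combining solar plasmon decay with ionization in a dark matter detector is due. They treated a Higgsed dark photon, which is equivalent to a charged scalar. From XENON10 data they bounded its coupling by $10^{-13}$, which corresponds to a charge of $3\times10^{-13}$. Reference [2] displays that bound as an estimate for fermions. Recently, Argüelles *et al.* [12] used XENONnT data to constrain thermal solar neutrinos that are produced and detected by the weak interaction.

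The purpose of this article is to work out the sequence for neutrinos and to derive a new direct limit from it. We bound both the emission and the ionization from below in closed form, and allow for any flavor structure of the charge. We also show that the signal in xenon can be compared with a published line limit, so that the detection efficiency and the absolute atomic cross section cancel. Every number can be checked by hand from the formulae and tables.

Section II formulates ionization in a dense detector, and Section III describes the solar source and its benchmark. In Section IV we derive the limits and examine the assumptions behind them. Section V is a summary. An escape condition in magnetic fields is proved in the Appendix.

## II. Formulation of Ionization in a Dense Detector

A massive charged neutrino is a Dirac particle, and both helicities couple to the photon through $q_\nu e\,\bar\nu\gamma^\mu\nu A_\mu$. Let $k_1$ and $k_2$ be its four-momenta before and after scattering, with energies $E$ and $E'=E-T$. Let $k$ be the magnitude of the three-momentum transfer, which defines the third axis, and put $K=2E-T$. Neglecting the neutrino mass, we have $T\le k\le K$.

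The neutrino tensor is $L^{\mu\nu}=2(k_1^\mu k_2^\nu+k_1^\nu k_2^\mu-g^{\mu\nu}k_1\cdot k_2)$. The kinematics give $2k_1\cdot k_2=k^2-T^2$ and $k_{1\perp}^2=(K^2-k^2)(k^2-T^2)/4k^2$, so that

$$
L^{00}=K^2-k^2\,,\qquad L^{11}+L^{22}=\frac{(k^2-T^2)(K^2+k^2)}{k^2}\,. \tag{1}
$$

An isotropic medium is described by its longitudinal and transverse dielectric functions $\epsilon_{L,T}(T,k)$ [13]. With the Coulomb-gauge photon propagator in the medium, the scattering rate is

$$
d\Gamma=\frac{8\pi\alpha q_\nu^2\,d^3k_2}{(2\pi)^3\,4EE'}\left[\frac{L^{00}}{k^2}\,\mathrm{Im}\frac{-1}{\epsilon_L}+(L^{11}+L^{22})\,\mathrm{Im}\frac{1}{k^2-\epsilon_TT^2}\right]. \tag{2}
$$

We insert $d^3k_2=\pi(E'/E)\,dT\,dk^2$ and divide by the atomic number density $n$:

$$
\frac{d\sigma}{dT}=\frac{\alpha q_\nu^2}{4\pi nE^2}\int_{T^2}^{K^2}\frac{dk^2}{k^2}\left[(K^2-k^2)\frac{\mathrm{Im}\,\epsilon_L}{|\epsilon_L|^2}+(K^2+k^2)\frac{T^2(k^2-T^2)\,\mathrm{Im}\,\epsilon_T}{|k^2-\epsilon_TT^2|^2}\right]. \tag{3}
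$$

This holds for neutrinos and antineutrinos of either helicity. Both terms are nonnegative, so discarding part of the integration range can only lower the result.

Setting $\epsilon_{L,T}=1$ in the denominators gives the isolated-atom formula of Ref. [5], whose forward divergence produces a term $\ln(E/m_\nu)$. In a dense target the medium cuts off this divergence first, at $k^2-T^2\sim T^2|1-\epsilon_T|$ [11,13]. Our result therefore does not depend on the neutrino mass.

### A. Dipole Approximation

We keep only $k\le k_0=2$ keV, half the inverse radius $1/a\approx4$ keV of the xenon $4d$ shell. In this range we use the dipole approximation,

$$
\epsilon_L=\epsilon_T=\epsilon(T)\,,\qquad \mathrm{Im}\,\epsilon=n\sigma_\gamma(T)/T\,,
$$

where $\sigma_\gamma$ is the photoabsorption cross section. With $y=T/E$ and $v=k^2/T^2-1$, the retained part of Eq. (3) is

$$
\frac{d\sigma}{dT}=q_\nu^2\,\frac{\alpha}{\pi}\,\frac{\sigma_\gamma(T)}{T}\,\Lambda\,, \tag{4}
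$$

$$
\Lambda=\int_0^u\frac{dv}{1+v}\left[\frac{1-y-\frac14y^2v}{|\epsilon|^2}+\frac{\left(1-y+\frac12y^2+\frac14y^2v\right)v}{|v+1-\epsilon|^2}\right], \tag{5}
$$

where $u=\min\{4(1-y)/y^2,\;k_0^2/T^2-1\}$.

Suppose that $|1-\epsilon|\le\Delta<1$. Then $|\epsilon|\le1+\Delta$ and $|v+1-\epsilon|\le v+\Delta$. We use these inequalities and drop the positive term $\frac14y^2v$ in the second numerator. The remaining integrals are elementary, and give $\Lambda\ge\Lambda_-$ with

$$
\begin{aligned}
\Lambda_-={}&\frac{(1-\frac12y)^2\ln(1+u)-\frac14y^2u}{(1+\Delta)^2}\\
&+\left(1-y+\tfrac12y^2\right)\left[\frac{1}{(1-\Delta)^2}\ln\frac{1+u/\Delta}{1+u}-\frac{u}{(1-\Delta)(u+\Delta)}\right].
\end{aligned} \tag{6}
$$

At fixed $T$, $\Lambda_-$ increases with $E$. Indeed, the weights $1-y-\frac14y^2v$ and $1-y+\frac12y^2$ both increase with $E$, and $u$ does not decrease.

Corrections to the dipole approximation are of relative order $(ka)^2$ in the integrand. Because the integral is logarithmic, their effect on $\Lambda$ is of order $(k_0a)^2/\Lambda\approx4\%$ for the hardest neutrinos, and less for the others. The weak amplitude is also negligible. At the charges of interest it is about 3% of the electromagnetic one at $k=k_0$, and the ratio falls as $k^2-T^2$.

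### B. Photoabsorption of Xenon

The photoabsorption of xenon near 100 eV is dominated by the $4d$ giant resonance. This is a nearly symmetric hump centered at $T_0=100$ eV, with a width of about 40 eV and a height of about 25 Mb [14,15]. As an inner-shell feature, it survives in the condensed phase [15]. Using its measured shape includes the many-body correlations of the atom.

We count only deposits with $|T-T_0|\le20$ eV. In this window we replace the rounded peak by the chords joining its maximum to its half-maximum points. The only atomic integral needed is then

$$
W=\int_{80\,\mathrm{eV}}^{120\,\mathrm{eV}}\frac{dT}{T}\,\frac{\sigma_\gamma(T)}{\sigma_\gamma(T_0)}\simeq\int_{80}^{120}\frac{dT}{T}\left(1-\frac{|T-100|}{40}\right)=0.30\,. \tag{7}
$$

The root-mean-square spread of these deposits is 10.5 eV.

In liquid xenon $n=1.3\times10^{22}\ \mathrm{cm^{-3}}$. The contribution of the resonance to $|1-\epsilon|$ is largest near the peak, where it is $n\sigma_\gamma/T_0\approx0.064$. The eight outer electrons contribute $32\pi\alpha n/m_eT^2\le0.023$ within the window. We therefore take $\Delta=0.1$.

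## III. Description of the Solar Source

### A. Plasmon Decay

Let $\Theta$ be the local temperature and $n_e$ the electron density. Transverse plasmons obey $\omega^2=p^2+\omega_p^2$, with $\omega_p^2=4\pi\alpha n_e/m_e$. They decay into each light Dirac species at the rate [2]

$$
\Gamma_{\gamma^*}=\frac{\alpha q_\nu^2\,\omega_p^2}{3\omega}\,. \tag{8}
$$

We omit longitudinal plasmons and off-shell photons, which would add to the flux.

In the plasmon rest frame, the cosine $c$ of the decay angle has the distribution $\frac38(1+c^2)$. In the solar frame, the neutrino energy is $(\omega+pc)/2$. Its end points $E_\pm=(\omega\pm p)/2$ satisfy $E_+E_-=\omega_p^2/4$.

Choose a threshold $E_0\ge\omega_p/2$, so that $E_-\le E_0$. A plasmon can yield $E>E_0$ exactly when $E_+>E_0$, that is, when

$$
\omega>\omega_0\equiv E_0+\frac{\omega_p^2}{4E_0}\,. \tag{9}
$$

The number of neutrinos plus antineutrinos emitted above $E_0$, per unit volume and time, is

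$$
j(E_0)=2\int_{\omega_0}^\infty\frac{p\,\omega\,d\omega}{\pi^2}\,\frac{\Gamma_{\gamma^*}}{e^{\omega/\Theta}-1}\int_{c_0}^1\frac38(1+c^2)\,dc\,,\qquad c_0=\frac{2E_0-\omega}{p}\,. \tag{10}
$$

Since $1+c_0+c_0^2\ge3/4$,

$$
\int_{c_0}^1(1+c^2)\,dc=(1-c_0)\left[1+\frac{1+c_0+c_0^2}{3}\right]\ge\frac54\cdot\frac{2(E_+-E_0)}{p}\,. \tag{11}
$$

Moreover, $E_+-E_0=\omega-\omega_p^2/4E_+-E_0\ge\omega-\omega_0$. Hence

$$
j(E_0)\ge\frac{5\alpha q_\nu^2\omega_p^2}{8\pi^2}\int_{\omega_0}^\infty\frac{(\omega-\omega_0)\,d\omega}{e^{\omega/\Theta}-1}=\frac{5\alpha^2q_\nu^2}{2\pi m_e}\,n_e\,\Theta^2\,\mathrm{Li}_2\!\left(e^{-\omega_0/\Theta}\right), \tag{12}
$$

where $\mathrm{Li}_2(z)=\sum_{l\ge1}z^l/l^2$.

### B. Flux at the Earth and Benchmark

We divide the region $r<0.4R_\odot$ into the four shells of Table I and discard the rest of the Sun. The integral in Eq. (12) decreases with $\omega_0$, so we may use the largest $\omega_p$ of each shell in $\omega_0$. It is also convex in $\Theta$, because the Bose factor is. By Jensen's inequality, using the electron-weighted mean temperature of each shell preserves the lower bound.

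**Table I.** Rounded shell parameters representing the standard solar model [16]. $Y_e$ is the number of electrons per atomic mass unit $m_u$, and $w=(\Delta M/M_\odot)\,Y_e\,\Theta^2$.

| $r/R_\odot$ | $\Delta M/M_\odot$ | $Y_e$ | Mean $\Theta$ (keV) | Largest $\omega_p$ (keV) | $w$ (keV²) |
|---|---|---|---|---|---|
| 0–0.1 | 0.077 | 0.74 | 1.21 | 0.30 | 0.0834 |
| 0.1–0.2 | 0.26 | 0.81 | 0.95 | 0.24 | 0.1901 |
| 0.2–0.3 | 0.27 | 0.84 | 0.69 | 0.16 | 0.1080 |
| 0.3–0.4 | 0.18 | 0.84 | 0.51 | 0.10 | 0.0393 |

Scattering in the Sun matters only for charges above $10^{-7}$ [2], and the Earth is more transparent still. Magnetic fields are deferred to Section IV C. For free streaming, the flux of one species above $E_0$ at the distance $d=1$ AU is at least $q_\nu^2\,\varphi(E_0)$, where

$$
\varphi(E_0)=C\sum_{\rm shells}w\,\mathrm{Li}_2\!\left(e^{-\omega_0/\Theta}\right),\qquad
C=\frac{5\alpha^2}{2\pi m_e}\,\frac{M_\odot/m_u}{4\pi d^2}=5.36\times10^{40}\ \mathrm{cm^{-2}\,s^{-1}\,keV^{-2}}\,. \tag{13}
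$$

The shell model can be benchmarked against a full solar calculation. Equation (8) gives an energy loss per unit volume of $\alpha q_\nu^2\omega_p^2n_\gamma/3$, with $n_\gamma\simeq2\zeta(3)\Theta^3/\pi^2$. The luminosity in one species is therefore

$$
L_\nu=\frac{8\zeta(3)\alpha^2q_\nu^2}{3\pi m_e}\,\frac{M_\odot}{m_u}\sum_{\rm shells}w\,\Theta=1.17\times10^{59}\,q_\nu^2\ \mathrm{erg\,s^{-1}}\,. \tag{14}
$$

At $q_\nu=2.2\times10^{-14}$ this is 1.47% of the solar luminosity. The stellar evolution calculation of Ref. [2] finds 1.5% for the same charge.

## IV. Ionization of Xenon by Thermal Neutrinos

### A. Results and Discussion

As in flavor-resolved analyses [9], we allow the charge to be a Hermitian $3\times3$ matrix $\mathbf q$ and take propagation to be standard. In the mass basis, the decay $\gamma^*\to\nu_i\bar\nu_j$ has weight $|q_{ij}|^2$. The flux of $\nu_i$ or $\bar\nu_i$ is then proportional to

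$$
g_i=\sum_j|q_{ij}|^2\,.
$$

Oscillation lengths at 1 keV are a few tens of meters or less, and matter effects are negligible at this energy. The mass states therefore arrive incoherently. The cross section of state $i$, summed over final states, is again proportional to $g_i$. Thus the signal depends on the single combination

$$
X=g_1^2+g_2^2+g_3^2\,. \tag{15}
$$

For a flavor-universal charge, $X=3q_\nu^4$.

We write the rate per atom in the resonance window as $\sigma_\gamma(T_0)F$. Here $F$ is the flux of 100 eV photons that would be absorbed at the same rate. We evaluate $\Lambda_-$ at $T_0$, since its linear variation nearly cancels across the symmetric window.

Because $\Lambda_-$ increases with $E$, it lies above the staircase $\sum_m\delta\Lambda_m\,\theta(E-E_m)$ for any increasing sequence $E_m$. The steps are $\delta\Lambda_m=\Lambda_-(E_m)-\Lambda_-(E_{m-1})$, with $\delta\Lambda_1=\Lambda_-(E_1)$. Equations (4), (7), and (13) then give

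$$
F\ge X\,\frac{\alpha}{\pi}\,W\,S\,,\qquad S=\sum_m\delta\Lambda_m\,\varphi(E_m)\,. \tag{16}
$$

**Table II.** Evaluation of $S$ from Eqs. (6) and (13), with $T=0.1$ keV and $\Delta=0.1$. The last two columns are in units of $10^{40}\ \mathrm{cm^{-2}\,s^{-1}}$.

| $E_m$ (keV) | $u$ | $\Lambda_-$ | $\varphi$ | $\delta\Lambda_m\,\varphi$ |
|---|---|---|---|---|
| 0.2 | 8 | 1.62 | 2.16 | 3.50 |
| 0.3 | 24 | 2.52 | 1.90 | 1.71 |
| 0.5 | 80 | 3.69 | 1.46 | 1.71 |
| 0.7 | 168 | 4.44 | 1.13 | 0.85 |
| 1.0 | 360 | 5.21 | 0.78 | 0.60 |
| 2.0 | 399 | 6.15 | 0.25 | 0.24 |

Table II gives $S=8.6\times10^{40}\ \mathrm{cm^{-2}\,s^{-1}}$, so the coefficient of $X$ in Eq. (16) is $6.0\times10^{37}\ \mathrm{cm^{-2}\,s^{-1}}$.

We estimate the input uncertainties as 5% for the solar shells, 4% for the dipole approximation, and 7% for $W$. We lower the coefficient by 10% to allow for them, and use

$$
F\ge5.4\times10^{37}\,X\ \mathrm{cm^{-2}\,s^{-1}}\,. \tag{17}
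$$

The outer Sun, the wings of the resonance, the other atomic shells, and the fusion neutrinos have all been left out, and each would increase the signal. A further error of 30% in the rate would move the charge limit by less than 10%.

### B. Limits from XENONnT

XENONnT has searched for ionization-only events with an exposure of 7.83 tonne-years [17]. The search covers electronic recoils from 0.04 to 0.7 keV and finds no significant excess. For dark photon dark matter of mass $m_V=100$ eV, it limits the kinetic mixing to $\chi<2.2\times10^{-17}$ at 90% confidence level (CL).

The absorption rate per atom in that model is $\chi^2(\rho/m_V)\,\sigma_\gamma(m_V)\,c$ [18], with the conventional density $\rho=0.3\ \mathrm{GeV\,cm^{-3}}$. The published result is therefore a limit on the equivalent photon flux:

$$
F<(2.2\times10^{-17})^2\,\frac{\rho c}{m_V}=4.36\times10^{-17}\ \mathrm{cm^{-2}\,s^{-1}}\,. \tag{18}
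$$

We apply this limit to the neutrino signal. Both signals are uniform in the liquid and essentially steady in time. Both are electric dipole excitations of the $4d$ shell, so they lead to the same atomic final states.

The neutrino signal differs in having a 10% spread in energy, which the detector cannot resolve. A 100 eV deposit frees at most about seven electrons, and about half of them are extracted from the liquid [19]. Binomial fluctuations alone then give a width of about 38%. Adding 10% in quadrature increases this width by only a factor 1.04. Also, the linear variation of the acceptance nearly cancels across the window. Treating the signal as a line is an approximation at this level, and it inherits the collaboration's model of the detector response.

Equations (17) and (18) give our main result,

$$
X<8.1\times10^{-55}=(3.0\times10^{-14})^4\qquad(90\%\ \mathrm{CL})\,. \tag{19}
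$$

For a flavor-universal charge it reads

$$
\boxed{\,|q_\nu|<2.3\times10^{-14}\,} \tag{20}
$$

If only one mass state is charged, the limit is $3.0\times10^{-14}$.

For an arbitrary matrix, the Cauchy–Schwarz inequality gives $(\mathrm{Tr}\,\mathbf q^2)^2=(\sum_ig_i)^2\le3X$. The trace does not depend on the basis, so in the flavor basis

$$
\Big(\sum_{l,l'=e,\mu,\tau}|q_{ll'}|^2\Big)^{1/2}<4.0\times10^{-14}\,. \tag{21}
$$

This bounds all diagonal and transition charges at once, with no cancellation possible. In particular it bounds $(\sum_l|q_{el}|^2)^{1/2}$, the quantity probed with reactor antineutrinos in Ref. [5].

**A check by counting.** A weaker limit follows without the line analogy or any background model. With $\sigma_\gamma(T_0)=25$ Mb and $4.59\times10^{27}$ atoms per tonne, Eq. (17) predicts at least

$$
N=15.3\,A\,\frac{X}{10^{-56}} \tag{22}
$$

events in the full exposure, where $A$ is the overall acceptance. The three science runs contain $583+864+1107=2554$ events [17]. Attributing all of them to the signal gives $N<2620$ at 90% CL. For a universal charge,

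$$
|q_\nu|<4.9\times10^{-14}\,(0.1/A)^{1/4}\,. \tag{23}
$$

Reference [17] reports that about 10% of signal events in its region of interest survive selection. The acceptance at 100 eV may be lower, because this energy is near threshold. However, Eq. (23) improves on the LZ limit for any $A>10^{-3}$.

Equation (22) also checks the normalization of Eq. (18). At the limit (19), with $A=0.1$, it gives about 120 events. This is the size expected from the background uncertainties of 80, 80, and 100 events quoted for the three runs.

At charges well above Eq. (20), the neutrino luminosity would alter the evolution of the Sun. This does not open a gap in the exclusion. We use only the present solar profile, which helioseismology and the fusion neutrino fluxes confirm. At $q_\nu=1.6\times10^{-13}$ the predicted signal exceeds the limit by a factor of more than 2000.

### C. Solar Magnetic Fields

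Equations (19)–(23) assume free streaming, as does the energy-loss limit of Ref. [2]. This deserves attention, because the magnetic rigidity

$$
\mathcal R=\frac{E}{|q_\nu|e}=3.3\times10^{14}\ \mathrm{G\,cm}\;\frac{E/\mathrm{keV}}{q_{14}}\,,\qquad q_{14}\equiv10^{14}|q_\nu|\,, \tag{24}
$$

is not very large on solar scales. We consider a universal charge.

The dynamo field resides at $r\gtrsim0.7R_\odot$. Its net toroidal flux reaches about $5\times10^{23}$ Mx per hemisphere [20]. Spread over a latitude band $3\times10^{10}$ cm wide, this corresponds to $\int B\,dr\approx2\times10^{13}$ G cm.

We therefore consider any static field outside $0.7R_\odot$ that satisfies

$$
I\equiv\int_{0.7R_\odot}^{d}B_{\max}(r)\,dr\le4\times10^{13}\ \mathrm{G\,cm}\,, \tag{25}
$$

where $B_{\max}(r)$ is the largest field strength at radius $r$. The Appendix proves that every neutrino born within $0.4R_\odot$ with $\mathcal R\ge10^{14}$ G cm then escapes, whatever the field geometry. Static magnetic fields conserve energy and particle number. The flux of these neutrinos, averaged over the sphere at 1 AU, is thus unchanged.

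We now discard all neutrinos of lower rigidity, that is, those with $E<0.3\,q_{14}$ keV. Let $S_{40}$ be the remaining value of $S$ in the units of Table II. By Eq. (19), a charge is excluded if

$$
3\,q_{14}^4\,S_{40}>81\times8.6\approx700\,. \tag{26}
$$

There are two ranges to check.

1. For $q_{14}\le10/3$, all neutrinos above 1 keV remain. Table II gives $S_{40}\ge5.21\times0.78+0.24=4.3$. Condition (26) then holds for $q_{14}\ge2.8$.

2. For $q_{14}\ge10/3$, we set $E_0=0.3\,q_{14}$ keV and keep the two inner shells in Eq. (13). Using $\mathrm{Li}_2(z)\ge z$ gives $\varphi\ge0.54\,e^{-(0.3q_{14}-1)/0.95}$ in the same units. Since $\Lambda_-\ge5.21$, the left side of Eq. (26) is at least
$$
h(q_{14})=8.4\,q_{14}^4\,e^{-(0.3q_{14}-1)/0.95}\,.
$$
This function is log-concave, with $h(10/3)\approx1040$ and $h(30)\approx1500$. It therefore exceeds 700 on the whole interval between these points.

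The excluded range extends from $2.8\times10^{-14}$ to at least $3\times10^{-13}$, and so overlaps the range excluded by LZ. Removing every neutrino that such a field could turn back thus weakens Eq. (20) only to $2.8\times10^{-14}$.

Two assumptions remain that we have not proved.

First, deflection can make the flux toward the Earth differ from the spherical average. We take the two to be equal. The difference vanishes at first order in the field, because neutrinos and antineutrinos are equally numerous and bend oppositely. Even a tenfold deficit would leave the limit $8\times10^{-14}$, since $h(8)$ and $h(16)$ both exceed 7000.

Second, we neglect any field in the radiative interior. A field of 100 G there would bend the retained neutrinos by only about 0.05 rad. A buried field of several kG or more is not excluded by observation, however, and could confine them. Our limits would not apply as stated in that case.

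**Table III.** Direct limits on the neutrino charge at 90% CL.

| Data set | Source | Case | Limit ($10^{-14}\,e$) |
|---|---|---|---|
| XMASS [7] | Solar fusion | Universal charge | 540 |
| GEMMA, as analyzed in [5] | Reactor | $\bar\nu_e$ | 110 |
| LZ [8] | Solar fusion | Effective charge | 16 |
| XENONnT, this work | Solar plasmons | **Universal charge** | **2.3** |
| | | One charged mass state | 3.0 |
| | | Any element of any charge matrix | 4.0 |
| | | Universal, envelope field of Eq. (25) | 2.8 |
| | | Universal, counting only, $A=10\%$ (1%) | 4.9 (8.7) |

## V. Summary and Prospects

We have shown that present xenon detectors are more sensitive to a neutrino charge through the thermal flux that the charge itself creates than through reactor or fusion neutrinos. The limits are collected in Table III. For a universal charge and free streaming, XENONnT data give $|q_\nu|<2.3\times10^{-14}$. This is a factor 48 below the germanium limit of Ref. [5] and a factor 7 below the LZ limit. It is also below the next-generation sensitivity projected in Ref. [5].

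The result is direct in the sense that it rests on the absence of neutrino scattering in a detector. Unlike a reactor limit, it depends on propagation out of the Sun. It does not surpass the indirect limits: for three species, the solar energy-loss bound of Ref. [2] becomes $1.3\times10^{-14}$ at 95% CL. We obtain no improvement for the magnetic moment or the charge radius.

A tenfold gain in sensitivity to the event rate near 100 eV would bring the direct limit level with the solar energy-loss bound. Part of this gain is available from existing data, through a likelihood fit that restores the contributions omitted here. Equations (3) and (10) provide the signal model for such a fit. They apply equally to germanium detectors once the corresponding dielectric functions are inserted.

## Appendix: Escape from a Magnetized Envelope

Let $s$ be the path length, $\hat n$ the direction of motion, and $\psi$ the angle between $\hat n$ and the outward radial direction $\hat r$. The equation of motion is $d\hat n/ds=\pm\,\hat n\times\vec B/\mathcal R$, with $\mathcal R$ constant. Since $d\hat n/ds$ is perpendicular to $\hat n$,

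$$
\left|\hat r\cdot\frac{d\hat n}{ds}\right|\le\frac{B}{\mathcal R}\,\sin\psi\,. \tag{A1}
$$

Define $b=r\sin\psi$, so that $b^2=r^2-(\vec r\cdot\hat n)^2$. Differentiating with $d\vec r/ds=\hat n$ gives

$$
\frac{db^2}{ds}=-2r^2\cos\psi\;\hat r\cdot\frac{d\hat n}{ds}\,. \tag{A2}
$$

While the neutrino moves outward, $dr/ds=\cos\psi>0$. Equations (A1) and (A2) then imply

$$
\left|\frac{db}{dr}\right|\le\frac{r\,B_{\max}(r)}{\mathcal R}\,. \tag{A3}
$$

A neutrino born within $0.4R_\odot$ crosses the field-free interior on a straight line. It reaches $r_1=0.7R_\odot$ moving outward, with $b\le0.4R_\odot$. Integrating Eq. (A3) from $r_1$ gives

$$
\sin\psi(r)\le\frac{0.4R_\odot}{r}+\frac{1}{\mathcal R}\int_{r_1}^{r}\frac{r'}{r}\,B_{\max}(r')\,dr'\le\frac47+\frac{I}{\mathcal R}\,. \tag{A4}
$$

If $\mathcal R>7I/3$, the right side is a constant smaller than one. Then $\cos\psi$ stays bounded away from zero, no turning point occurs, and the neutrino reaches $r=d$. For $I\le4\times10^{13}$ G cm, every $\mathcal R\ge10^{14}$ G cm meets this condition.
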